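\documentclass{amsart}

\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
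\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Boundary conditions for elliptic complexes]
{A direct construction of boundary conditions\\ for elliptic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schulze and Seiler proved that a complex in Boutet de Monvel's algebra with exact interior symbol
sequence always admits Fredholm boundary conditions involving a pseudodifferential projection, and that
the projection can be avoided precisely when the Atiyah--Bott obstruction vanishes. We give a short
proof which uses only the classical calculus for single operators. An explicit recursion produces the
boundary conditions, the projection and a contraction of the mapping cone at the same time, so that the
cone is even exact. We also correct the type of the trace operators in the original statement.
\end{abstract}

\maketitle

{\small\tableofcontents}

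\section{Introduction}\label{sec:intro}

This paper deals with the existence of boundary conditions for a complex $\fA$ of (pseudo)differential
operators on a compact manifold $\Omega$ with boundary. By a boundary condition one understands a
morphism between $\fA$ and a complex of pseudodifferential operators on $\pO$, and one wants its
mapping cone to have finite-dimensional cohomology. The main theorem of Schulze and Seiler
\cite[Theorem 3.10]{SS}\footnote{All references to statements of \cite{SS} are to the arXiv text.}
says that this can be achieved whenever the interior symbols of $\fA$ form an exact sequence, provided
one of the spaces on the boundary is allowed to be the range of a pseudodifferential projection. The
projection can be dispensed with exactly when the index element of the boundary symbols, a class in
$K(S^*\pO)$, comes from $K(\pO)$. Our purpose is to give a short proof of this theorem.

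For a single operator the obstruction was found by Atiyah and Bott \cite{AB} and extended to the
pseudodifferential setting by Boutet de Monvel \cite{Bout}. Conditions with projections, modelled on
those of Atiyah, Patodi and Singer \cite{APS}, were organized into a calculus by Schulze \cite{Schu};
an abstract version is due to Seiler \cite{Seil}. For complexes, an obstruction was announced by Dynin
\cite{Dyn}. The only proof of the theorem that we know of is the one in \cite{SS}. After a reduction
to order zero, it completes the boundary symbols to an exact family and quantizes a projection onto a
kernel bundle. The resulting operators form a complex only on the level of principal symbols. To
correct them to a true complex without changing $\fA$, and to deduce the Fredholm property,
Sections 4--6 of \cite{SS} develop a theory of complexes in Toeplitz algebras, based on a lift to
infinite complexes without projections.

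We avoid this theory by working with operators from the start. The analytic input is
Lemma \ref{lem:invertible}: an operator with interior symbol $1$ becomes invertible after adding an
operator that factors through the boundary. Applying it once in each degree gives the recursion
\eqref{eq:recursion}, and the single identity \eqref{eq:key} shows both that the result is a complex and
that it is exact. There are no remainders to correct, and the projection is simply what the last step
leaves over. The conclusion is stronger than the Fredholm property, since the cone has a contraction
inside the calculus. The statement on the obstruction then follows by counting bundles.

In one detail our statement differs from that of \cite{SS}, and it has to. It is asserted there that the
trace operators can always be taken of type $0$. We obtain type $0$ whenever the orders $\mu_j$ and
types $d_j\ge0$ of the given operators satisfy $d_j\le\mu_j$. This includes all differential complexes
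and all complexes of order and type zero. For every other choice of orders and non-negative types the
assertion is false, as we show in Section \ref{sec:example}; our theorem then gives an explicit bound for
the types.

Several ingredients are borrowed. Removing cohomology one degree at a time, until a single projective
object remains, is the scheme applied to boundary symbols in \cite[Theorem 3.12]{SS}. It is familiar
from Segal's work on Fredholm complexes \cite{Seg} and from the theory of Wall's finiteness obstruction
\cite{Wall}, \cite{Ran}. Multiplying by a projection in order to enforce the complex property is the
method used to correct quasicomplexes and pre-complexes, see \cite[Section 3.2.3]{RS}, \cite{KTT},
\cite{SS}, and the inductive constructions of Kupferman and Leder \cite{KL}, \cite{Led}.
Lemma \ref{lem:invertible} is a variant of the usual finite rank stabilization of boundary symbols,
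cf.\ \cite[Section 3.1.1.2]{RS}. The additional term in the Laplacians of Lemma \ref{lem:laplace} adapts a
device of \cite{Seil}, and the stabilization in Section \ref{sec:proof-c} is that of \cite{SS}. Our
contribution is the recursion, which carries out the whole scheme exactly and within the calculus.

\section{Complexes of Hilbert spaces}\label{sec:hilbert}

We fix the terminology and record two elementary facts. They are needed mainly for the discussion of the
obstruction.

\subsection{Mapping cones and Laplacians}

All complexes are finite sequences of bounded operators $A_j:H_j\to H_{j+1}$ between Hilbert spaces,
with $A_{j+1}A_j=0$. A complex is \emph{Fredholm} if all spaces $\ker A_j/\im A_{j-1}$ have finite
dimension; the ranges are then closed. A \emph{morphism} into a complex $Q_j:L_j\to L_{j+1}$ consists of
bounded operators $T_j:H_j\to L_j$ with $T_{j+1}A_j=Q_jT_j$. Its \emph{mapping cone} is formed by
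\begin{equation}\label{eq:cone}
 \begin{pmatrix}-A_j&0\\ T_j&Q_{j-1}\end{pmatrix}:H_j\oplus L_{j-1}\lra H_{j+1}\oplus L_j .
\end{equation}
Conversely, if matrices of this shape form a complex, then the $Q_j$ form a complex and the $T_j$ a
morphism. A morphism is called Fredholm if its cone is.

\begin{lemma}\label{lem:laplace}
Let $p_j$ be bounded projections in $H_j$, and let $A_j=p_{j+1}A_jp_j$ satisfy $A_{j+1}A_j=0$. The complex
$A_j:\im p_j\to\im p_{j+1}$ is Fredholm $($respectively exact$)$ if and only if all the operators
 $$\Delta_j=A_{j-1}A_{j-1}^*+A_j^*A_j+(1-p_j)^*(1-p_j)$$
are Fredholm $($respectively invertible$)$ in $H_j$.
\end{lemma}
\begin{proof}
Put $u=A_{j-1}$ and $v=(A_j,1-p_j):H_j\to H_{j+1}\oplus H_j$. The $j$-th cohomology space is
$\ker v/\im u$, and $\im v=\im A_j\oplus\ker p_j$. The operator $\Delta_j$ is the direct sum of $uu^*$ on
$\ker v$ and $v^*v$ on $(\ker v)^\perp$. The first summand is Fredholm (invertible) if and only if $\im u$
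has finite codimension (codimension zero) in $\ker v$. The second is Fredholm, or equivalently
invertible, if and only if $\im v$ is closed. This last condition holds in every Fredholm complex.
\end{proof}

\subsection{The index element of a family}

With a complex $\fa=(a_j)$ we associate the operator $D(\fa)=a+a^*$ from the sum of the even to the sum
of the odd spaces. By Lemma \ref{lem:laplace} with $p_j=1$, it is Fredholm (invertible) if and only if
$\fa$ is Fredholm (exact).

Now let $\fa$ be a family of complexes over a compact space $X$, i.e., a complex of norm-continuous
morphisms of Hilbert bundles $\cE_j$. If it is fibrewise Fredholm, its \emph{index element}
$\ind_X\fa\in K(X)$ is the index of the Fredholm family $D(\fa)$, cf.\ \cite[Appendix]{At}, \cite{Seg}.
Recall that the index of families vanishes for isomorphisms, is additive under direct sums, is
invariant under homotopies and compact perturbations, and equals $[J]-[J']$ for a morphism $J\to J'$ of
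bundles of finite rank.

\begin{lemma}\label{lem:index}
Let $\fa$ and $\fq$ be families of complexes, where $\fq$ acts in bundles $J_j$ of finite rank. If there
is a morphism $\fa\to\fq$ or $\fq\to\fa$ with fibrewise exact cone, then $\fa$ is fibrewise Fredholm and
$\ind_X\fa=\sum_j(-1)^j[J_j]$.
\end{lemma}
\begin{proof}
The operator $D$ of the cone, or its adjoint in the second case, is an isomorphism
$\cE_{\rm even}\oplus J_{\rm odd}\to\cE_{\rm odd}\oplus J_{\rm even}$. It differs from $\pm D(\fa)\oplus0$ by
a family of finite rank. Hence $D(\fa)$ is Fredholm and $0=\ind_X\fa+[J_{\rm odd}]-[J_{\rm even}]$.
\end{proof}

The formula for the index element in \cite[Theorem 3.12]{SS} is an instance of this lemma, so we are
speaking of the same class.

\section{Complexes in Boutet de Monvel's algebra}\label{sec:bdm}

Throughout, $\Omega$ is a smooth compact Riemannian manifold with non-empty boundary, and
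$\pi:S^*\pO\to\pO$ is the projection of the co-sphere bundle. Vector bundles are smooth and Hermitian.
Their rank may be zero and may depend on the connected component. Sobolev indices are integers.

\subsection{The calculus}

\subsubsection{Standard facts}

For bundles $E$ over $\Omega$ and $F$ over $\pO$ put
 $$\bH^s(E,F)=H^s(\Omega,E)\oplus H^s(\pO,F),\qquad
   \cE^s(E,F)=\pi^*\big((H^s(\R_+)\otimes E|_{\pO})\oplus F\big).$$
We write $\sB^{\mu,d}$ for Boutet de Monvel's classical block matrix operators of order $\mu\in\Z$ and
type (at most) $d\ge0$ between two such pairs $(E,F)$, with orders normalized as in \cite{SS}. The
interior and the boundary principal symbol are denoted by $\sigma_\psi$ and $\sigma_\partial$. An operator
defined on a pair $(0,F)$ always has type $0$. We use the following facts, for which we refer to
\cite{Bout}, \cite{Grub}, \cite{RS}, \cite{Schr}.

\begin{itemize}
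\item[(B1)] \emph{Algebra.} We have
 $\sB^{\mu',d'}\circ\sB^{\mu,d}\subset\sB^{\mu+\mu',\max(d,d'+\mu)}$, and both symbols are multiplicative.
 For $s\ge\max(\mu,d)$, an element of $\sB^{\mu,d}$ maps $\bH^s$ continuously to $\bH^{s-\mu}$, and its
 boundary symbol is a morphism $\cE^s\to\cE^{s-\mu}$. The class $\sB^{0,0}$ is closed under
 $L^2$-adjoints, and the symbols respect adjoints.
\item[(B2)] \emph{Symbols.} Let $p$ be homogeneous of degree $\mu$ and satisfy the transmission
 condition, i.e., let $p(x,-\xi)-(-1)^\mu p(x,\xi)$ vanish to infinite order at the non-zero conormal
 vectors of $\pO$. Then $p$ is the interior symbol of an element of $\sB^{\mu,0}$. For each smooth section
 $\varphi$ of $\pi^*((\sS(\R_+)\otimes E|_{\pO})\oplus F)$, the maps $c\mapsto c\varphi$ and
 $u\mapsto(u,\varphi)_{L^2}$ are boundary symbols of elements of $\sB^{0,0}$ from, respectively to, the pair
 $(0,\C)$. If an element of $\sB^{0,d}$ has interior symbol $0$, its boundary symbol is fibrewise compact
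 in $\cE^d$.
\item[(B3)] \emph{Ellipticity.} An operator $U\in\sB^{0,d}$ is elliptic if $\sigma_\psi(U)$ and
 $\sigma_\partial(U)$ are invertible, the latter in $\cE^d$. It then has a parametrix $W\in\sB^{0,d}$ and is
 Fredholm in $\bH^d$. If it is also bijective, then $U^{-1}\in\sB^{0,d}$. (Indeed,
 $U^{-1}=W+U^{-1}(1-UW)$, and the last term is smoothing because $U^{-1}$ acts continuously on smooth
 sections.) Conversely, an element of $\sB^{0,0}$ which is Fredholm in $\bH^0$ is elliptic
 \cite[Section 3.1.1.1, Theorem 7]{RS}.
\item[(B4)] \emph{Order reductions.} On each pair there are operators
 $\cR^m=\diag(\Lambda^m,\lambda^m)\in\sB^{m,0}$, $m\in\Z$, with $\cR^m\cR^{-m}=1$
 \cite[Theorem 2.5.2]{Grub}.
\end{itemize}

\subsubsection{Perturbations that factor through the boundary}

\begin{lemma}\label{lem:invertible}
Let $V\in\sB^{0,e}$ act on $(E,F)$, with $\sigma_\psi(V)=1$, and let $m\in\Z$. Then there are an integer
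$\ell$ and operators $t\in\sB^{m,0}$ from $(E,F)$ to $(0,\C^\ell)$ and $k\in\sB^{-m,0}$ from $(0,\C^\ell)$ to
$(E,F)$ such that $V+kt$ is an invertible element of $\sB^{0,e}$.
\end{lemma}
\begin{proof}
It suffices to treat $m=0$, since $kt=(k\lambda^{-m})(\lambda^mt)$.

The family $g=1-\sigma_\partial(V)$ is fibrewise compact in $\cE^e$. The space $\sS(\R_+)$ is dense in
$H^e(\R_+)$, and the functionals $(\cdot,\psi)_{L^2}$ with $\psi\in\sS(\R_+)$ are dense in the dual space,
because they separate points. So for each point of $S^*\pO$ there are finitely many sections
$\varphi_i,\psi_i$ as in (B2) such that
 $$\Big\|g-\sum\nolimits_i(\cdot,\psi_i)_{L^2}\,\varphi_i\Big\|<1$$
at that point, and hence near it. A finite partition of unity yields a sum of the same form for which the
inequality holds everywhere. By (B2) this sum equals $\sigma_\partial(k't')$, with $k'$ and $t'$ of the
required kind. Put $V'=V+k't'$. Then $\sigma_\psi(V')=1$ and $\|1-\sigma_\partial(V')\|<1$. The segment from
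$1$ to $V'$ therefore consists of elliptic operators, and $V'$ has index $0$ in $\bH^e$.

Consequently $V'$ becomes bijective after adding an operator of finite rank. As bijectivity is an open
condition, the same density argument allows us to take this operator in the form
$\sum_i(\cdot,v_i)_{L^2}\,w_i$ with smooth $v_i,w_i$. It factors as $k''t''$, where $t''u$ is the constant
function $((u,v_i)_{L^2})_i$ on $\pO$ and $k''f=\mathrm{vol}(\pO)^{-1}\sum_iw_i\int_{\pO}f_i$. Both factors have
smooth kernels. Now take $k=(k'\;\;k'')$ and $t=\binom{t'}{t''}$, and apply (B3).
\end{proof}

\subsection{Existence of boundary conditions}\label{sec:main}

Consider a complex
\begin{equation}\label{eq:complex}
 \fA:\;0\lra H_0\xrightarrow{A_0}H_1\xrightarrow{A_1}\ldots\xrightarrow{A_n}H_{n+1}\lra0,
 \qquad H_j=H^{s_j}(\Omega,E_j),
\end{equation}
with $A_j\in\sB^{\mu_j,d_j}$, $s_0=s$ and $s_{j+1}=s_j-\mu_j$. As in \cite{SS}, we assume that $s$ is
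\emph{admissible}, i.e., $s_j\ge\max(\mu_j,d_j)$ for $0\le j\le n$. Bundles, operators, orders and types
with an index outside the given range are zero. We call $\fA$ \emph{$\sigma_\psi$-elliptic} if the symbols
$\alpha_j=\sigma_\psi(A_j)$ form an exact sequence over $S^*\Omega$. The family formed by the boundary
symbols is denoted by $\sigma_\partial(\fA)$.

\begin{definition}\label{def:conditions}
Let $F_1,\ldots,F_{n+2}$ be bundles over $\pO$, let $P_j$ be classical pseudodifferential projections of
order $0$ in $F_j$, and let
 $$\fQ:\;0\lra L_0\xrightarrow{Q_0}\ldots\xrightarrow{Q_n}L_{n+1}\lra0,\qquad
   L_j=P_{j+1}H^{s_{j+1}}(\pO,F_{j+1}),$$
be a complex of classical pseudodifferential operators $Q_j=P_{j+2}Q_jP_{j+1}$ of order $\mu_{j+1}$.
A \emph{trace condition} is a morphism $\fA\to\fQ$ consisting of trace operators $T_j=P_{j+1}T_j$ of order
$\mu_j$ and type at most $s_j$. A \emph{potential condition} is a morphism $\fQ\to\fA$ consisting of
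potential operators $K_j=K_jP_{j+1}$ of order $-\mu_j$.
\end{definition}

The Sobolev indices of the $L_j$, and with them the orders, are a mere normalization: they can be changed
at will by means of the operators $\lambda^m$. To keep track of types we put
\begin{equation}\label{eq:types}
 r_0=0,\qquad e_j=\max(r_j,d_j,\mu_j),\qquad r_{j+1}=e_j-\mu_j .
\end{equation}
By induction, $0\le r_j\le e_j\le s_j$ for every admissible $s$.

\begin{theorem}\label{thm:main}
Let $\fA$ be $\sigma_\psi$-elliptic.
\begin{itemize}
\item[a)] There is a trace condition whose mapping cone is exact, and in which all projections except
 $P_{n+2}$ are the identity. The operator $T_j$ has type $r_j$. In particular, all $T_j$ have type $0$ if
 $d_j\le\mu_j$ for all $j$.
\item[b)] There is a potential condition whose mapping cone is exact, and in which all projections except
 $P_1$ are the identity.
\item[c)] A Fredholm trace condition in which all projections are the identity exists if and only if
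 \begin{equation}\label{eq:AB}
  \ind_{S^*\pO}\sigma_\partial(\fA)\in\pi^*K(\pO).
 \end{equation}
 The same is true for potential conditions.
\end{itemize}
\end{theorem}

The operators we construct will serve for all admissible $s$ at once. Negative types are discussed in
Remark \ref{rem:negative}.

\subsubsection{A contraction of the interior symbols}

Put $\rho_j=|\xi|^{-2\mu_j}\alpha_j^*$ and $\delta_j=\alpha_{j-1}\rho_{j-1}+\rho_j\alpha_j$. The symbol
$\delta_j$ is homogeneous of degree $0$ and invertible by exactness, and
$\alpha_j\delta_j=\delta_{j+1}\alpha_j$. Hence the symbols $\beta_j=\delta_j^{-1}\rho_j$ satisfy
\begin{equation}\label{eq:beta}
 \alpha_{j-1}\beta_{j-1}+\beta_j\alpha_j=1 .
\end{equation}
The transmission condition holds for $|\xi|^2$ and is preserved by sums, products, adjoints and inverses.
By (B2) we can therefore fix operators $B_j\in\sB^{-\mu_j,0}$ from $(E_{j+1},0)$ to $(E_j,0)$ with
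$\sigma_\psi(B_j)=\beta_j$.

\subsubsection{The proof of part {\rm a)}}

Once the bundle $F_j$ has been chosen, we write
 $$a_j=\begin{pmatrix}-A_j&0\end{pmatrix},\qquad b_j=\begin{pmatrix}-B_j\\0\end{pmatrix}$$
for the resulting operators from $(E_j,F_j)$ to $(E_{j+1},0)$ and back. We construct, one after the other,
bundles $F_j$ and operators $\Pi_j\in\sB^{0,r_j}$ on $(E_j,F_j)$ such that
\begin{equation}\label{eq:hyp}
 \Pi_j^2=\Pi_j,\qquad a_j\Pi_j=a_j,\qquad\sigma_\psi(\Pi_j)=\beta_j\alpha_j .
\end{equation}
We start with $F_0=0$ and $\Pi_0=1$.

Let $\Pi_j$ be given, where $0\le j\le n+1$. The operator $1-\Pi_j+b_ja_j$ belongs to $\sB^{0,e_j}$ and has
interior symbol $1$. Lemma \ref{lem:invertible} with $m=\mu_j$ provides a bundle $F_{j+1}=\C^\ell$ and
operators $t_j$, $k_j$ such that
 $$U_j=1-\Pi_j+b_ja_j+k_jt_j$$
is invertible in $\sB^{0,e_j}$. Define
\begin{equation}\label{eq:recursion}
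 \cA_j=\begin{pmatrix}a_j\\ t_j\end{pmatrix}\Pi_j,\qquad
 \cB_j=U_j^{-1}\begin{pmatrix}b_j&k_j\end{pmatrix},\qquad
 \Pi_{j+1}=1-\cA_j\cB_j .
\end{equation}
Since $(1-\Pi_j)\Pi_j=0$, we have
\begin{equation}\label{eq:key}
 \cB_j\cA_j=U_j^{-1}(b_ja_j+k_jt_j)\Pi_j=U_j^{-1}U_j\Pi_j=\Pi_j .
\end{equation}
It follows that $\Pi_{j+1}\cA_j=\cA_j-\cA_j\Pi_j=0$, and hence $\Pi_{j+1}^2=\Pi_{j+1}$. Because
$a_j\Pi_j=a_j$, the operator $\cA_j$ has the shape \eqref{eq:cone}:
 $$\cA_j=\begin{pmatrix}-A_j&0\\ T_j&Q_{j-1}\end{pmatrix},\qquad
   \begin{pmatrix}T_j&Q_{j-1}\end{pmatrix}:=t_j\Pi_j\in\sB^{\mu_j,r_j}.$$
Thus $A_{j+1}A_j=0$ gives $a_{j+1}\cA_j=0$, and so $a_{j+1}\Pi_{j+1}=a_{j+1}$. Next,
$\sigma_\psi(U_j)=1$ and \eqref{eq:beta} give
$\sigma_\psi(\Pi_{j+1})=1-\alpha_j\beta_j=\beta_{j+1}\alpha_{j+1}$. Finally, (B1) and \eqref{eq:types} show
that $\cA_j\in\sB^{\mu_j,e_j}$, $\cB_j\in\sB^{-\mu_j,r_{j+1}}$ and $\Pi_{j+1}\in\sB^{0,r_{j+1}}$. This
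completes the step.

For $0\le j\le n+1$ we now have
\begin{equation}\label{eq:contraction}
 \cA_j\cA_{j-1}=\cA_j\Pi_j\cA_{j-1}=0,\qquad
 \cA_{j-1}\cB_{j-1}+\cB_j\cA_j=(1-\Pi_j)+\Pi_j=1 .
\end{equation}
So the $\cA_j$ form a complex in the spaces $\bH^{s_j}(E_j,F_j)$ which is exact in the positions
$0,\ldots,n+1$. As $E_{n+2}=0$, the projection
 $$P_{n+2}:=1-\Pi_{n+2}=\cA_{n+1}\cB_{n+1}$$
is a pseudodifferential operator of order $0$ on the boundary. Its range equals that of $\cA_{n+1}$,
because $P_{n+2}\cA_{n+1}=\cA_{n+1}$. After replacing the last space by this range we have an exact
complex, and it is the mapping cone of the trace condition $(T_j)$. \qed

\subsubsection{The proof of part {\rm b)}}\label{sec:proof-b}

We reverse all products and descend from $j=n+1$ to $j=0$. Take for $s$ the smallest admissible value.
The pair in position $j$ is now $(E_j,F_{j+2})$. Every operator from position $i$ to position $j$ will
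have order $s_i-s_j$ and type $s_i$; by (B1) this property is preserved under composition. Put
 $$a_j=\begin{pmatrix}A_{j-1}\\0\end{pmatrix},\qquad b_j=\begin{pmatrix}B_{j-1}&0\end{pmatrix},$$
start with $F_{n+3}=0$ and $\Pi_{n+1}=1$, and replace \eqref{eq:hyp} by
 $$\Pi_j^2=\Pi_j,\qquad\Pi_ja_j=a_j,\qquad\sigma_\psi(\Pi_j)=\alpha_{j-1}\beta_{j-1}.$$
Lemma \ref{lem:invertible} with $m=-\mu_{j-1}$ provides $F_{j+1}$, $t_j$ and $k_j$ such that
$U_j=1-\Pi_j+a_jb_j+k_jt_j$ is invertible in $\sB^{0,s_j}$. Define
 $$\cA_{j-1}=\Pi_j\begin{pmatrix}a_j&k_j\end{pmatrix}
   =:\begin{pmatrix}A_{j-1}&K_j\\0&-Q_j\end{pmatrix},\qquad
   \cB_{j-1}=\begin{pmatrix}b_j\\ t_j\end{pmatrix}U_j^{-1},$$
and $\Pi_{j-1}=1-\cB_{j-1}\cA_{j-1}$. Then $\cA_{j-1}\cB_{j-1}=\Pi_jU_jU_j^{-1}=\Pi_j$. Hence
$\cA_{j-1}\Pi_{j-1}=0$, and $\Pi_{j-1}$ is a projection. Its other two properties follow from
$\cA_{j-1}a_{j-1}=0$ and \eqref{eq:beta}.

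As before, $\cA_j\cA_{j-1}=0$ and $\cA_{j-1}\cB_{j-1}+\cB_j\cA_j=1$ for $0\le j\le n+1$. Since $E_{-1}=0$,
the projection $P_1:=\cB_{-1}\cA_{-1}$ acts on the boundary. We have $\cA_{-1}P_1=\cA_{-1}$, and $\cA_{-1}$
is injective on the range of $P_1$. Restricting the first space to this range gives an exact complex. Up
to the order of the summands and a shift of the index, it is the cone of $(K_j):\fQ\to\fA$. Here $L_j$ has
Sobolev index $s_{j-1}$; transporting it by $\lambda^{s_{j-1}-s_{j+1}}$ gives the normalization of
Definition \ref{def:conditions}. \qed

\subsubsection{The proof of part {\rm c)}}\label{sec:proof-c}

We first relate the Fredholm property to the symbols. The following is the criterion of
\cite[Theorem 3.14]{SS}, with a direct proof.

\begin{proposition}\label{prop:symbols}
A trace or potential condition is Fredholm if and only if the interior symbols and the boundary symbols of
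its cone, restricted to the ranges of the symbols of the projections, form exact families.
\end{proposition}
\begin{proof}
For a potential condition we use the normalization of Section \ref{sec:proof-b}. In both cases the cone
then consists of operators $\cA_j=\cP_{j+1}\cA_j\cP_j\in\sB^{\mu_j,s_j}$ acting between the ranges of
projections $\cP_j$ in $\bH^{s_j}$, each of the form $\diag(1,P)$. Replacing $\cA_j$ by
$\cR^{s_{j+1}}\cA_j\cR^{-s_j}$ and $\cP_j$ by $\cR^{s_j}\cP_j\cR^{-s_j}$, we may assume by (B1) that all
operators lie in $\sB^{0,0}$ and act in $\bH^0$. The same then holds for the operators $\Delta_j$ of
Lemma \ref{lem:laplace}. The cone is Fredholm if and only if all $\Delta_j$ are Fredholm, that is,
elliptic. By Lemma \ref{lem:laplace}, applied in each fibre, this means that both families are exact.
\end{proof}

By Proposition \ref{prop:symbols} and Lemma \ref{lem:index}, any Fredholm condition of either kind
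satisfies
\begin{equation}\label{eq:count}
 \ind_{S^*\pO}\sigma_\partial(\fA)=\sum_{j=0}^{n+1}(-1)^j[J_j],\qquad
 J_j=\im\sigma(P_{j+1})\subset\pi^*F_{j+1},
\end{equation}
where $\sigma$ is the principal symbol on $\pO$. (In particular, by a), the index element is defined.) If
all projections are the identity, then $J_j=\pi^*F_{j+1}$ and \eqref{eq:AB} follows.

Conversely, assume \eqref{eq:AB}. Take the condition from a) or from b), the latter in the normalization
of Section \ref{sec:proof-b}. Let $P$ be its exceptional projection and $J=\im\sigma(P)$. By
\eqref{eq:count} we have $[J]\in\pi^*K(\pO)$. Hence $J\oplus\C^N\cong\pi^*F$ for some $N$ and some bundle
$F$ over $\pO$. Add to $\fQ$ the identity map on sections of $\C^N$, placed in the positions $n,n+1$ in
case a) and $0,1$ in case b), and extend the morphism by zero. The cone remains exact, and $P$ is replaced
by $P\oplus1$. So we may assume that $J\cong\pi^*F$.

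We can then choose pseudodifferential operators $R$ and $S$ of order $0$ on $\pO$, mapping to and from
sections of $F$, such that
 $$\sigma(R)\sigma(S)=1,\qquad\sigma(S)\sigma(R)=\sigma(P).$$
The operators $RPS-1$ and $PSRP-P$ have order $-1$. Thus, for every $m$, the maps
 $$R:PH^m\lra H^m(\pO,F),\qquad PS:H^m(\pO,F)\lra PH^m$$
are inverse to each other modulo compact operators, and hence Fredholm. In case a), replace the last map
$\cA_{n+1}$ of the cone by $R\cA_{n+1}$. In case b), replace the first map $\cA_{-1}$ by $\cA_{-1}PS$. The
result is the cone of a condition without projections, with the same orders and types. Since the old cone
was exact, the only cohomology of the new one is the kernel and the cokernel of $R$, respectively of $PS$.
This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:negative}
In \cite{SS} the types $d_j$ may also be negative in the sense of Grubb \cite{Grub90}, \cite{Grub}, where
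type $d$ amounts to continuity on $H^d(\Omega)$. This case reduces to the one above, because the
$\Lambda^m$ are isomorphisms on the whole Sobolev scale. Put $m_0=\min(s,0)$ and
$m_{j+1}=\max(m_j,d_j)-\mu_j$, so that $m_j\le s_j$. The operator $\Lambda^{m_{j+1}}A_j\Lambda^{-m_j}$ acts
on $H^{s_j-m_j}$, and its order and type are both $\max(d_j-m_j,0)\le s_j-m_j$. Theorem \ref{thm:main}
applies to this isomorphic complex and gives trace operators of type $0$. Transporting the conditions back
yields a), b) and c) for $\fA$, with $T_j$ of type $m_j$.
\end{remark}

\subsection{Example: Trace operators of positive type}\label{sec:example}

We show that type $0$ cannot be required in Theorem \ref{thm:main}.a) without a restriction, even if one
asks only for a Fredholm cone and admits arbitrary projections.

Let $\gamma_0$ be the restriction to the boundary and $K$ the Poisson operator of the Dirichlet problem
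for $1-\Delta$, so that $\gamma_0K=1$. Take $n=0$ and
 $$A_0=1-K\gamma_0\in\sB^{0,1},\qquad s\ge1 .$$
This complex is $\sigma_\psi$-elliptic, and $\gamma_0A_0=0$. Suppose that $T_0,T_1$ form a trace condition
of type $0$. The relation $T_1A_0=Q_0T_0$ reads
 $$T_1K\gamma_0=T_1-Q_0T_0 .$$
The right-hand side is continuous on $L^2(\Omega)$, while the left-hand side vanishes on the dense subspace
$C_0^\infty(\mathrm{int}\,\Omega)$. So both sides vanish, and $T_1K=0$. For every $f\in C^\infty(\pO)$ the
pair $(Kf,0)$ is therefore a cocycle of the cone. It is a coboundary only if $Kf\in\im A_0$, which forces
$f=\gamma_0Kf=0$. Hence the cone is not Fredholm.

The same phenomenon occurs whenever $r:=d_j-\mu_j>0$ for some $j$. Let $\gamma$ be the normal derivative
of order $r-1$ at the boundary, and let $K$ be a potential operator with $\gamma K=1$ and
$K\gamma\in\sB^{0,r}$. Put
 $$A_j=(1-K\gamma)\Lambda^{\mu_j}\in\sB^{\mu_j,d_j},$$
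with $E_j=E_{j+1}=\C$ and all other bundles $E_i$ zero. Consider any Fredholm trace condition and fix a
point of $S^*\pO$. If $\sigma_\partial(T_{j+1})u=0$, then $(u,0)$ is a cocycle of the boundary symbol
complex of the cone. By Proposition \ref{prop:symbols}, $u$ lies in the range of $\sigma_\partial(A_j)$,
whence $u^{(r-1)}(0)=0$. The functional $u\mapsto u^{(r-1)}(0)$ is thus a linear combination of the
components of $\sigma_\partial(T_{j+1})$. It is not continuous in the norm of $H^{r-1}(\R_+)$, so $T_{j+1}$
cannot have type less than $r$.

Thus, for $\dim\Omega\ge2$ and given orders $\mu_j$ and types $d_j\ge0$, trace operators of type $0$ suffice
for all $\sigma_\psi$-elliptic complexes exactly when $d_j\le\mu_j$ for all $j$. The discrepancy with
\cite{SS} arises in the reduction to order zero: composition with an order reduction of positive order can
raise the type of a trace operator, as the identity $\int_0^\infty e^{-x}(u-u')\,dx=u(0)$ illustrates. The
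existence statement and the criterion \eqref{eq:AB} of \cite{SS} are not affected.

\end{document}
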